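\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\tv}{\mathsf d}

\title[Large deviations without approximation of trajectories]
{Dynamical large deviations of boundary driven gradient exclusion
processes without approximation of trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the dynamical large deviations
principle for boundary driven gradient exclusion processes in any
dimension. Each trajectory of finite cost is reached directly, by an
external field normalized by the empirical mobility. The finite energy
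condition in the rate function turns out to be redundant. Hydrostatics
and Fick's law follow from the same estimates.
\end{abstract}

\maketitle

\section{Introduction}

The macroscopic theory of lattice gases in contact with reservoirs
starts from the probability that the density follows a prescribed
trajectory. Farfan, Landim and Mourragui \cite{FLM} computed this
probability, on the exponential scale and in any dimension, for a
gradient exclusion process with nonlinear diffusivity. The aim of this
article is to prove their theorem by a shorter route.

The method of \cite{KOV, DV} gives the lower bound for trajectories
driven by a smooth external field. It then requires a density theorem:
every trajectory of finite cost must be a limit of such trajectories,
with convergence of the costs. For a nonconvex rate function this is the
hard part \cite{QRV, BLM}. In \cite{FLM} it takes three approximations.
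A piece of the hydrodynamic flow and its time reversal are inserted, the
density is pushed away from $0$ and $1$, and the field is smoothed. The
same general strategy underlies later work \cite{LT, FGLN, MP}. For zero
range processes, Fehrman and Gess \cite{FG} derived the density theorem
from a theory of renormalized kinetic solutions; see also \cite{GH, FGH}.

Our proof uses no density theorem. A trajectory $\lambda$ of finite cost
solves the skeleton equation
\begin{equation}
\label{skel}
\partial_t \lambda \;=\; \Delta \varphi(\lambda)
- \nabla\cdot\big(\sqrt{\sigma(\lambda)}\, g\big)
\end{equation}
for some $g\in L^2$, and its cost is $\frac12\|g\|^2$. Here $\sigma$ is
the mobility. The corresponding field $g/\sqrt{\sigma(\lambda)}$ is
singular where $\sigma(\lambda)$ vanishes, and the cost of an
approximate field is hard to control there. We drive the particles
instead by the field
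\[
\frac{g}{\sqrt{\text{mobility of the current configuration in a small box}}}\;.
\]
The entropy cost of this field is at most $\frac12\|g\|^2$,
\emph{whatever the configuration does}, because the mobility cancels.
The additional current it creates is $\sqrt{\sigma(\rho)}\,g$, where
$\rho$ is the actual density. So $\rho$ solves \eqref{skel}, and a short
uniqueness argument gives $\rho=\lambda$.

Two further observations shorten the rest. First, finite cost implies
finite energy and the correct boundary values, by the monotonicity of
$\varphi$ (Lemma \ref{energy}). No energy estimate is therefore needed
for the particle system. Second, the local functions to be replaced are
polynomials, so one exchange of sites does the work of the one-block and
two-blocks estimates (Lemma \ref{repl}). Both bounds then follow from a
single compactness statement, Proposition \ref{comp}.

Several ingredients are borrowed. Deducing both bounds from the limits
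of laws with controlled entropy is the weak convergence method of
\cite{DE, M}. It was applied to the Ginzburg--Landau model, whose
mobility is constant, in \cite{BBP}, and Proposition \ref{comp} is close
in form to the weak-to-strong principle of \cite{GH}. The use of
\eqref{skel} comes from \cite{FG} and, for exclusion, \cite{DFG}. Our
uniqueness proof is the $L^1$ argument of \cite{O, FLM} with a test
function of Yamada--Watanabe type \cite{YW}. Lemma \ref{FK} is the usual
Feynman--Kac bound with a slowly varying reference measure
\cite{BKL, BDGJL}. Products of occupation variables are replaced by
moving one particle at a time in \cite{BPGN}. Fields depending on the
configuration are familiar from nongradient models \cite{Q}, and the
energy condition was removed for a reaction-diffusion model, by means of
the density theorem, in \cite[Remark 2.7]{LT}. To our knowledge, what is
new is the normalized field, together with the direct proof of Lemma
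\ref{energy}. We use no result of \cite{FLM}, and take for granted only
textbook facts on finite Markov chains, weak convergence and the
Dirichlet Laplacian.

\section{Notation and results}

Fix $d\ge 1$, $a>-1/2$ and $T>0$. Let $\Omega=(-1,1)\times\bb T^{d-1}$
and $\Omega_T=(0,T)\times\Omega$. The boundary $\Gamma$ of $\Omega$
consists of the faces $\Gamma_\pm=\{u_1=\pm1\}$, and $\dn$ is the outward
normal derivative. Fix $b:\Gamma\to(0,1)$ of class $\mc C^2$. Let
$\beta$ be the extension of $b$ to $\overline\Omega$ which is affine in
$u_1$.

Let $\Omega_N=\{-N+1,\dots,N-1\}\times\bb T_N^{d-1}$,
$\Gamma_N=\{x\in\Omega_N:|x_1|=N-1\}$ and $X_N=\{0,1\}^{\Omega_N}$. A
site $x\in\Gamma_N$ has two neighbours in the direction $e_1$, namely
$x'\in\Omega_N$ and $x^*\notin\Omega_N$. Put $b_x=b(x^*/N)$, and adopt
the convention $\eta(x^*)=b_x$. The process $\eta_t$ has generator
$N^2\mc L_N$, where
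\begin{align*}
\mc L_Nf(\eta)\;=\;&\sum_{i=1}^d\ \sum_{x,\,x+e_i\in\Omega_N}
r_{x,i}(\eta)\,[f(\eta^{x,x+e_i})-f(\eta)]\\
&+\sum_{x\in\Gamma_N}\big\{\eta(x)(1-b_x)+(1-\eta(x))b_x\big\}\,
[f(\eta^x)-f(\eta)]
\end{align*}
and $r_{x,i}(\eta)=1+a\{\eta(x-e_i)+\eta(x+2e_i)\}$. Here $\eta^{x,y}$ is
$\eta$ with the values at $x$ and $y$ exchanged, and $\eta^x$ is $\eta$
with the value at $x$ flipped. For $0\le r\le1$ set
\[
\varphi(r)=r(1+ar)\,,\qquad \sigma(r)=2r(1-r)(1+2ar)\,.
\]
Both $r_{x,i}$ and $\varphi'$ are bounded below by
$c_0=\min\{1,1+2a\}>0$.

Let $\mc M$ be the space of positive measures on $\Omega$ of mass at most
$2$, with the weak topology. Let $\mc M^0$ consist of those with a
density bounded by $1$. The empirical measure is
$\pi^N(\eta)=N^{-d}\sum_x\eta(x)\delta_{x/N}$, and
$\pi^N_t=\pi^N(\eta_t)$. The union of $\mc M^0$ and of all empirical
measures is a compact metrizable set, on which convergence may be tested
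against $\mc C^\infty_c(\Omega)$. All paths that occur in the proofs take
values in this set.

We write $\la\cdot,\cdot\ra$ for integration over $\Omega$, and $\iint$
for the integral over $\Omega_T$. The positive constants $C$, $c$ may
change from line to line and do not depend on $N$, which is assumed
large.

\subsection{Dynamical large deviations}

Let $\mc C^{1,2}_0$ be the space of functions on
$[0,T]\times\overline\Omega$ which are $\mc C^1$ in time, $\mc C^2$ in
space, and vanish on $[0,T]\times\Gamma$. Fix a measurable
$\gamma:\Omega\to[0,1]$. For $G\in\mc C^{1,2}_0$ and a path
$\pi_t=\rho_t\,du$ in $D([0,T],\mc M^0)$, set
\begin{align*}
\ell_G(\rho|\gamma)\;&=\;\la\rho_T,G_T\ra-\la\gamma,G_0\ra
-\iint\big\{\rho\,\partial_tG+\varphi(\rho)\Delta G\big\}
+\int_0^T\!\!\int_\Gamma\varphi(b)\,\dn G\,dS\,dt\,,\\
J_G(\pi)\;&=\;\ell_G(\rho|\gamma)-\frac12\iint\sigma(\rho)\,|\nabla G|^2\,.
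\end{align*}
The energy $\mc Q(\pi)$ is $\iint|\nabla\rho|^2$ if
$\rho\in L^2([0,T],H^1(\Omega))$, and $+\infty$ otherwise. The rate
function on $D([0,T],\mc M)$ is
\[
I_T(\pi|\gamma)=
\begin{cases}
\sup_{G\in\mc C^{1,2}_0}J_G(\pi)
&\text{if $\pi\in D([0,T],\mc M^0)$ and $\mc Q(\pi)<\infty$,}\\
+\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}
\label{mt}
Let $\eta^N\in X_N$ be configurations such that
$\la\pi^N(\eta^N),G\ra\to\la\gamma,G\ra$ for all
$G\in\mc C(\overline\Omega)$, and let $\bb P_{\eta^N}$ be the law of the
process started at $\eta^N$. For every closed set $\mc F$ and every open
set $\mc O$ of $D([0,T],\mc M)$,
\begin{align*}
\limsup_{N\to\infty}N^{-d}\log\bb P_{\eta^N}[\pi^N\in\mc F]
&\;\le\;-\inf_{\pi\in\mc F}I_T(\pi|\gamma)\,,\\
\liminf_{N\to\infty}N^{-d}\log\bb P_{\eta^N}[\pi^N\in\mc O]
&\;\ge\;-\inf_{\pi\in\mc O}I_T(\pi|\gamma)\,.
\end{align*}
The function $I_T(\cdot|\gamma)$ is lower semicontinuous and has compact
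level sets. It is unchanged if the condition $\mc Q(\pi)<\infty$ is
dropped from its definition.
\end{theorem}

Apart from the last sentence, this is the large deviations theorem of
\cite{FLM}. Its proof occupies Sections \ref{sec3}--\ref{sec6}.

\subsection{Hydrostatics}

The other two results of \cite{FLM} are recovered in Section \ref{sec7}.
Let $\mu^N_{\rm ss}$ be the stationary state, and let
$W_x=r_{x,1}(\eta)\{\eta(x)-\eta(x+e_1)\}$ be the current from $x$ to
$x+e_1$. Let $\bar\rho$ be the profile such that $\varphi(\bar\rho)$ is
the harmonic extension of $\varphi(b)$. It takes values in $(0,1)$ by the
maximum principle, and it is the unique weak solution of
$\Delta\varphi(\rho)=0$, $\rho|_\Gamma=b$.

\begin{theorem}
\label{stat}
For every $G\in\mc C(\overline\Omega)$ and $-1<u<1$, as $N\to\infty$,
\begin{gather*}
E^{\mu^N_{\rm ss}}\big|\la\pi^N,G\ra-\la\bar\rho,G\ra\big|\;\to\;0\,,\\
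E^{\mu^N_{\rm ss}}\Big[\frac{2N}{N^{d-1}}\sum_{y\in\bb T_N^{d-1}}
W_{([uN],y)}\Big]\;\to\;
\int_{\Gamma_-}\varphi(b)\,dS-\int_{\Gamma_+}\varphi(b)\,dS\,.
\end{gather*}
\end{theorem}

\section{Local equilibrium}
\label{sec3}

In this section $\bb P_N$ is the law on $D([0,T],X_N)$ of the process
with an arbitrary initial distribution, and $\bb Q_N$ is any probability
measure whose relative entropy satisfies
\begin{equation}
\label{hyp}
H(\bb Q_N|\bb P_N)\;\le\;KN^d\,.
\end{equation}
We use the entropy inequality \cite[Appendix 1]{KL} in the two forms
\begin{equation}
\label{ent}
E_{\bb Q}[F]\le H(\bb Q|\bb P)+\log E_{\bb P}[e^F]\,,\qquad
\bb Q[A]\,\log\frac1{\bb P[A]}\le H(\bb Q|\bb P)+\log2\,.
\end{equation}

Let $n=\lfloor\sqrt N\rfloor$, and partition $\Omega_N$ into rectangular
boxes $B$ whose sides have between $n$ and $2n$ sites. The sets
$\hat B=\bigcup_{x\in B}(x/N+[0,1/N)^d)$ partition $\Omega$, up to a strip
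of width $1/N$. For a family $f=(f_x)_{x\in\Omega_N}$, let $[f]_B$ be its
mean over $B$. Let $[f]$ be the function on $\Omega$ equal to $[f]_B$ on
$\hat B$ and to $0$ on the strip. We apply this to the families
$h_i=(h_{x,i})_x$ and $m_i=(m_{x,i})_x$, where
\begin{align*}
h_{x,i}&=\eta(x)+a\big\{\eta(x)\eta(x-e_i)+\eta(x)\eta(x+e_i)
-\eta(x-e_i)\eta(x+e_i)\big\}\,,\\
m_{x,i}&=r_{x,i}(\eta)\,\{\eta(x)-\eta(x+e_i)\}^2\,,
\end{align*}
and $m_{x,i}=0$ if $x+e_i\notin\Omega_N$. The function $[m_i]$ is the
empirical mobility. Direct computation gives
\begin{equation}
\label{grad}
\begin{aligned}
r_{x,i}(\eta)\{\eta(x)-\eta(x+e_i)\}&=h_{x,i}-h_{x+e_i,i}\,,
&& x,\,x+e_i\in\Omega_N\,,\\
h_{x,1}+b_x-\eta(x)&=\varphi(b_x)+a\{\eta(x)-b_x\}\{\eta(x')+b_x\}\,,
&& x\in\Gamma_N\,.
\end{aligned}
\end{equation}

Fix $G\in\mc C^{1,2}_0$. Since $G(x^*/N)=0$, summation by parts shows
that $N^{2+d}\mc L_N\la\pi^N,G\ra$ equals
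\[
\sum_{x,i}h_{x,i}\,\Delta^N_iG(x/N)
+N^2\sum_{x\in\Gamma_N}G(x/N)\{h_{x,1}+b_x-\eta(x)\}\,,
\]
where $\Delta^N_i$ is the discrete second derivative. On $\Gamma_N$ we
have $NG(x/N)=-\dn G(x^*/N)+O(1/N)$. Hence, uniformly in $t$ and $\eta$,
\begin{equation}
\label{gen}
N^2\mc L_N\la\pi^N,G\ra=\sum_i\la[h_i],\partial_i^2G\ra
-\int_\Gamma\varphi(b)\,\dn G\,dS+V^G+o(1)\,,
\end{equation}
with $V^G=aN^{1-d}\sum_{x\in\Gamma_N}NG(x/N)\{\eta(x')+b_x\}
\{\eta(x)-b_x\}$. Every jump changes $N^d\la\pi^N,G\ra$ by $O(1/N)$, and
only $O(N^{d-1})$ sites can flip. Taylor's formula therefore gives
\begin{equation}
\label{expgen}
N^{2-d}e^{-N^d\la\pi^N,G\ra}\mc L_Ne^{N^d\la\pi^N,G\ra}
=N^2\mc L_N\la\pi^N,G\ra+\frac12\sum_i\la[m_i],(\partial_iG)^2\ra+o(1)\,.
\end{equation}
Let $M^G_t$ be the mean one exponential $\bb P_N$-martingale associated
with $N^d\la\pi^N_t,G_t\ra$, and put
\[
\ell^N_G=\la\pi^N_T,G_T\ra-\la\pi^N_0,G_0\ra
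-\int_0^T(\partial_t+N^2\mc L_N)\la\pi^N_t,G_t\ra\,dt\,.
\]
By \eqref{expgen}, uniformly over trajectories,
\begin{equation}
\label{mart}
N^{-d}\log M^G_T=\ell^N_G-\frac12\sum_i\iint[m_i]\,(\partial_iG)^2+o(1)\,.
\end{equation}

\begin{proposition}
\label{comp}
Assume \eqref{hyp} along a sequence $N\to\infty$. Along a subsequence,
the processes of law $\bb Q_N$ can be realized on one probability space
so that $\pi^N$ converges almost surely, uniformly in time, to a
continuous path $\pi_t=\rho_t\,du$ in $\mc M^0$, and
\[
\bb E\iint\big|[m_i]-\sigma(\rho)\big|\to0\,,\qquad
\bb E\,\big|\ell^N_G-\ell_G(\rho|\rho_0)\big|\to0
\]
for all $1\le i\le d$ and $G\in\mc C^{1,2}_0$.
\end{proposition}

The proof rests on three lemmas. Let $\nu$ be the product measure on
$X_N$ with density $\beta(x_1/(N-1),x_2/N,\dots,x_d/N)$ at $x$. This
density is bounded away from $0$ and $1$, varies by $O(1/N)$ across a
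bond, and equals $b_x$ on $\Gamma_N$. Write $f^{x,y}(\eta)=f(\eta^{x,y})$
and $f^x(\eta)=f(\eta^x)$. With $\sum_{x\sim y}$ denoting the sum over
the bonds of $\Omega_N$, set
\[
D(f)=N^{2-d}\Big\{\sum_{x\sim y}\|f^{x,y}-f\|_\nu^2
+\sum_{x\in\Gamma_N}\|f^x-f\|_\nu^2\Big\}\,,
\]
where $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$.

\begin{lemma}
\label{FK}
Let $V_t:X_N\to\bb R$ be continuous in $t$. Suppose that
$|\int V_tf^2d\nu|\le A\{1+D(f)\}$ for all $t$ and all $f$ with
$\|f\|_\nu=1$. Then
\[
E_{\bb Q_N}\Big|\int_0^TV_t(\eta_t)\,dt\Big|\;\le\;CA(1+K)\,.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\nu=1$. Fix a bond $x\sim y$ with rate $r$, and write
$f'=f^{x,y}$, $\nu'=\nu^{x,y}$. Since $r$ is invariant under the
exchange,
\[
\int rf(f'-f)\,d\nu=-\frac12\int r(f'-f)^2d\nu
+\frac14\int r(f'^2-f^2)\Big(1-\frac{\nu'}\nu\Big)d\nu\,.
\]
As $\nu'/\nu=1+O(1/N)$, this is at most
$-(c_0/4)\|f'-f\|_\nu^2+C/N^2$. The flips are reversible for $\nu$.
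Summing, we get $\int fN^2\mc L_Nf\,d\nu\le N^d\{C-cD(f)\}$.

With this constant $c$, let $\tilde V=\pm cN^dV/A$ and
$\psi_s(\eta)=E[\exp\int_s^T\tilde V_t(\eta_t)dt\,|\,\eta_s=\eta]$. By
the Feynman--Kac formula,
\[
-\frac d{ds}\|\psi_s\|_\nu^2
=2\int\psi_s(N^2\mc L_N+\tilde V_s)\psi_s\,d\nu\le CN^d\|\psi_s\|_\nu^2\,.
\]
Since $\psi_T=1$ and $\min_\eta\nu(\eta)\ge e^{-CN^d}$, we obtain
$\max\psi_0\le e^{CN^d}$. Now use $e^{|x|}\le e^x+e^{-x}$ and
\eqref{ent}.
\end{proof}

\begin{lemma}
\label{bdry}
Let $V_t=N^{1-d}\sum_{x\in\Gamma_N}F_x(t,\eta)\{\eta(x)-b_x\}$, where
each $F_x$ is continuous in $t$, bounded by $C$, and does not depend on
$\eta(x)$. Then
$E_{\bb Q_N}|\int_0^TV_t(\eta_t)dt|\le C(1+K)N^{-1/2}$.
\end{lemma}

\begin{proof}
The quantity $\{\eta(x)-b_x\}\nu(\eta)$ changes sign when $\eta(x)$ is
flipped. Thus, if $\|f\|_\nu=1$,
\[
\Big|\int F_x\{\eta(x)-b_x\}f^2d\nu\Big|\le C\int|f^2-(f^x)^2|\,d\nu
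\le C\|f^x-f\|_\nu\,.
\]
The last norm is at most $N^{-1/2}\{1+N\|f^x-f\|^2_\nu\}$, so Lemma
\ref{FK} applies with $A=CN^{-1/2}$.
\end{proof}

Fix distinct $z_1,\dots,z_k\in\bb Z^d$. Let
$\Psi_x=\prod_j\eta(x+z_j)$ if all these sites are in $\Omega_N$, and
$\Psi_x=0$ otherwise. For $0<\varepsilon<1/4$, let $\Lambda_B$ be the set
of sites of $\Omega_N$ at distance at most $\varepsilon N$ from $B$ in
the maximum norm. Let $\eta^\varepsilon_B$ be the mean of $\eta$ over
$\Lambda_B$, and put $F_B=[\Psi]_B-(\eta^\varepsilon_B)^k$.

\begin{lemma}
\label{repl}
With $C$ independent of $\varepsilon$,
\[
\limsup_{N\to\infty}E_{\bb Q_N}\int_0^TN^{-d}\sum_B|B|\,F_B(\eta_t)^2\,dt
\;\le\;C(1+K)\,\varepsilon\,.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\nu=1$ and $\mu=f^2\nu$. A permutation $s$ of the sites acts
on $X_N$. Set $\tv(s)=\sum_\eta|\mu(s\eta)-\mu(\eta)|$, and write
$\tv(x,y)$ when $s$ is the transposition of $x$ and $y$. Clearly
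$\tv(ss')\le\tv(s)+\tv(s')$. For a bond,
$\tv(x,y)\le C\|f^{x,y}-f\|_\nu+C/N$, so that
\[
N^{1-d}\sum_{x\sim y}\tv(x,y)\le C\{1+D(f)\}\,.
\]
Join $x$ to $x+z$ by changing the coordinates monotonically, one after
the other. The transposition of $x$ and $x+z$ is a product of
transpositions of the bonds of this path, each used at most twice. For
fixed $z$ these paths are translates of each other. Therefore
\begin{equation}
\label{path}
\sum_{x:\;x,\,x+z\in\Omega_N}\tv(x,x+z)\le 2|z|_1\sum_{x\sim y}\tv(x,y)
\le C|z|_1N^{d-1}\{1+D(f)\}\,.
\end{equation}

Now $F_B^2$ is the mean of $F_B\{\Psi_x-\prod_j\eta(y_j)\}$ over $x\in B$
and $y_1,\dots,y_k\in\Lambda_B$. Except for a fraction $O(1/n)$ of these
choices, the $2k$ sites $x+z_j$, $y_j$ are distinct and lie in
$\Omega_N$. In that case $\prod_j\eta(y_j)=\Psi_x\circ s$, where $s$ is
the product of the $k$ transpositions $(x+z_j,y_j)$. Moreover $|F_B|\le1$
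and $|F_B\circ s-F_B|\le C/n$. Hence
\[
\int F_B\,\{\Psi_x-\Psi_x\circ s\}\,d\mu
\le\int\{F_B\Psi_x-(F_B\Psi_x)\circ s\}\,d\mu+\frac Cn
\le\sum_j\tv(x+z_j,y_j)+\frac Cn\,.
\]
We have $|\Lambda_B|\ge(\varepsilon N)^d$ and, for large $N$,
$|y_j-x-z_j|_\infty\le2\varepsilon N$. Averaging and using \eqref{path},
\begin{align*}
\int N^{-d}\sum_B|B|F_B^2\,d\mu
&\le\frac{k}{N^d(\varepsilon N)^d}\sum_{|z|_\infty\le2\varepsilon N}
\sum_x\tv(x,x+z)+\frac Cn\\
&\le C\Big(\varepsilon+\frac1n\Big)\{1+D(f)\}\,.
\end{align*}
Lemma \ref{FK} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Fix $G\in\mc C^\infty_c(\Omega)$, $\delta>0$ and $\kappa\ge1$. For the
function $\pm\kappa G$ and large $N$, expression \eqref{expgen} is
bounded by $C_G\kappa^2$. Doob's inequality for $M^{\pm\kappa G}$ gives
\[
\bb P_N\Big[\sup_{s\le t\le s+\kappa^{-2}}|\la\pi^N_t-\pi^N_s,G\ra|>\delta\Big]
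\le2e^{-N^d(\kappa\delta-C_G)}\,.
\]
Take $\kappa>C_G/\delta$, sum over the multiples $s$ of $\kappa^{-2}$,
and apply \eqref{ent}:
\[
\limsup_{N\to\infty}\bb Q_N\Big[\sup_{|t-s|\le\kappa^{-2}}
|\la\pi^N_t-\pi^N_s,G\ra|>3\delta\Big]\le\frac K{\kappa\delta-C_G}\,.
\]
The right side vanishes as $\kappa\to\infty$. The laws of $\pi^N$ are
thus tight, and their limits are carried by continuous paths. These
paths lie in $\mc M^0$ because $\eta\le1$. Skorohod's theorem provides
the almost sure convergence along a subsequence. It also realizes the
process $\eta$, which is a function of $\pi^N$.

For each $(t,u)$, the mean $\eta^\varepsilon_B$ attached to the box with
$u\in\hat B$ converges almost surely to the mean of $\rho_t$ over
$\{v\in\Omega:|v-u|_\infty\le\varepsilon\}$. As $\varepsilon\to0$, this
tends to $\rho_t(u)$ almost everywhere. Lemma \ref{repl} and bounded
convergence thus give $\bb E\iint|[\Psi]-\rho^k|^2\to0$.

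Except within distance $2$ of $\Gamma_N$, the functions $h_{x,i}$ and
$m_{x,i}$ are linear combinations of monomials $\Psi_x$. Replacing each
monomial of degree $k$ by $\rho^k$ turns them into $\varphi(\rho)$ and
$\sigma(\rho)$. Hence $[h_i]\to\varphi(\rho)$ and $[m_i]\to\sigma(\rho)$
in mean square. The convergence of $\ell^N_G$ follows from \eqref{gen},
since Lemma \ref{bdry} disposes of $V^G$.
\end{proof}

\section{The rate function}
\label{sec4}

We show here that the energy condition is redundant and that the level
sets are compact. Let $w\in L^2(\Omega_T;\bb R^d)$. We call a path
$\rho_t\,du$ in $D([0,T],\mc M^0)$ a \emph{weak solution with current
$w$} if
\begin{equation}
\label{weak}
\ell_G(\rho|\gamma)=\iint w\cdot\nabla G
\qquad\text{for all }G\in\mc C^{1,2}_0\,.
\end{equation}
This is the equation $\partial_t\rho=\Delta\varphi(\rho)-\nabla\cdot w$
with data $\gamma$ and $b$. No regularity of $\rho$ is assumed.

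\begin{lemma}
\label{riesz}
Let $\pi_t=\rho_t\,du$ belong to $D([0,T],\mc M^0)$, and suppose that
$q=\sup_GJ_G(\pi)$ is finite. Then $\rho$ is a weak solution with current
$\sqrt{\sigma(\rho)}\,g$ for some $g$ with $\frac12\iint|g|^2\le q$.
\end{lemma}

\begin{proof}
Optimizing over the multiples of $G$ gives
$\ell_G(\rho|\gamma)^2\le2q\iint\sigma(\rho)|\nabla G|^2$. Apply the
Riesz theorem in the closure of
$\{\sqrt{\sigma(\rho)}\nabla G:G\in\mc C^{1,2}_0\}$ in
$L^2(\Omega_T;\bb R^d)$.
\end{proof}

Let $(U_k)$ be a real orthonormal basis of $L^2(\Omega)$ formed by
Dirichlet eigenfunctions: $-\Delta U_k=\alpha_kU_k$, with
$0<\alpha_k\uparrow\infty$. They are products of trigonometric functions,
hence smooth on $\overline\Omega$. The vector fields
$\nabla U_k/\sqrt{\alpha_k}$ are orthonormal. Writing $f_k=\la f,U_k\ra$,
a function $f$ is in $H^1_0(\Omega)$ if and only if
$\sum_k\alpha_kf_k^2<\infty$, and this sum is then $\|\nabla f\|_2^2$.

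Take $G=\chi(t)U_k$ in \eqref{weak}, with $\chi\in\mc C^1([0,T])$
arbitrary, and apply Green's formula to $\varphi(\beta)$. This yields
\begin{equation}
\label{coef}
\la\rho_t-\gamma,U_k\ra=\int_0^t\Big\{-\alpha_k
\la\varphi(\rho_s)-\varphi(\beta),U_k\ra
+\la w_s-\nabla\varphi(\beta),\nabla U_k\ra\Big\}\,ds
\end{equation}
for $t=T$ and for almost all $t$. By right continuity it holds for all
$t$.

\begin{lemma}
\label{energy}
If $\rho$ is a weak solution with current $w$, then $\rho-\beta$ belongs
to $L^2([0,T],H^1_0(\Omega))$ and
$\iint|\nabla(\rho-\beta)|^2\le C\{1+\iint|w|^2\}$.
\end{lemma}

\begin{proof}
Put $\zeta=\rho-\beta$, $\Phi=\varphi(\rho)-\varphi(\beta)$ and
$\tilde w=w-\nabla\varphi(\beta)$. Fix $s>0$, and let $p_s(u,v)$ be the
Dirichlet heat kernel of $\Omega$. It is symmetric, nonnegative, and
bounded by the heat kernel of $\bb R\times\bb T^{d-1}$. Hence
$k_s(u):=1-\int p_s(u,v)dv\ge0$ and $\int p_s(u,v)|u-v|^2dv\le2ds$. With
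$\kappa_k=(1-e^{-s\alpha_k})/(s\alpha_k)\in(0,1]$, define
\begin{align*}
\mc E_s(f,f')&=\sum_k\kappa_k\alpha_kf_kf'_k\\
&=\frac1{2s}\int_{\Omega^2}p_s(u,v)\{f(u)-f(v)\}\{f'(u)-f'(v)\}\,du\,dv
+\frac1s\int_\Omega k_sff'\,.
\end{align*}
Since $\varphi'\ge c_0$, we have $\Phi\zeta\ge c_0\zeta^2$. Since $\beta$
is Lipschitz, $\Phi(u)-\Phi(v)=p\,\{\zeta(u)-\zeta(v)\}+O(|u-v|)$ for some
$p\ge c_0$, so that
\[
\{\Phi(u)-\Phi(v)\}\{\zeta(u)-\zeta(v)\}
\ge\frac{c_0}2\{\zeta(u)-\zeta(v)\}^2-C|u-v|^2\,.
\]
Consequently $\mc E_s(\Phi,\zeta)\ge\frac{c_0}2\mc E_s(\zeta,\zeta)-C$,
uniformly in $s$.

By \eqref{coef},
$\frac d{dt}\zeta_k=-\alpha_k\Phi_k+\la\tilde w,\nabla U_k\ra$. Multiply
by $\kappa_k\zeta_k$, integrate in time and sum over $k$. Bessel's
inequality and $\kappa_k\le1$ give
\[
\int_0^T\mc E_s(\Phi_t,\zeta_t)\,dt\le\frac12\|\gamma-\beta\|_2^2
+\int_0^T\|\tilde w_t\|_2\,\mc E_s(\zeta_t,\zeta_t)^{1/2}\,dt\,.
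\]
All the terms are finite because $\kappa_k\alpha_k\le1/s$. It follows
that $\int_0^T\mc E_s(\zeta_t,\zeta_t)dt\le C\{1+\iint|w|^2\}$. Let
$s\downarrow0$, so that $\kappa_k\to1$, and use Fatou's lemma.
\end{proof}

Lemmas \ref{riesz} and \ref{energy} prove the last assertion of Theorem
\ref{mt}:
\begin{equation}
\label{free}
I_T(\pi|\gamma)=\sup_GJ_G(\pi)\qquad\text{for all }\pi\in D([0,T],\mc M^0)\,.
\end{equation}

\begin{proposition}
\label{good}
The level sets of $I_T(\cdot|\gamma)$ are compact. In particular,
$I_T(\cdot|\gamma)$ is lower semicontinuous.
\end{proposition}

\begin{proof}
Let $\pi^j_t=\rho^j_t\,du$ satisfy $I_T(\pi^j|\gamma)\le q$. By Lemma
\ref{riesz}, the $\rho^j$ are weak solutions with currents bounded in
$L^2$. By \eqref{coef}, the functions $t\mapsto\la\rho^j_t,U_k\ra$ are
equicontinuous for each $k$. Along a subsequence they converge uniformly
for every $k$. So $\pi^j$ converges, uniformly in time, to a continuous
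path $\pi_t=\rho_t\,du$ in $\mc M^0$. Lemma \ref{energy} gives
$\int_0^T\sum_{k>l}\la\rho^j_t-\beta,U_k\ra^2dt\le C(1+q)/\alpha_l$.
Hence $\rho^j\to\rho$ in $L^2(\Omega_T)$, and
$J_G(\pi)=\lim_jJ_G(\pi^j)\le q$ for all $G$. By \eqref{free},
$I_T(\pi|\gamma)\le q$.
\end{proof}

\section{Large deviations}
\label{sec5}

Let $\bb P_N=\bb P_{\eta^N}$. The limit paths of Proposition \ref{comp}
then satisfy $\rho_0=\gamma$. We apply that proposition once for each
bound. Fix a dense sequence $G_1=0,G_2,\dots$ in $\mc C^{1,2}_0$.

\subsection{Upper bound}

Let $\mc F$ be closed, and suppose that
\[
q=\liminf_{N\to\infty}\,-N^{-d}\log\bb P_N[\pi^N\in\mc F]
\]
is finite, since otherwise there is nothing to prove. Pass to a
subsequence along which this is a limit, and let $\bb Q_N$ be $\bb P_N$
conditioned on $\{\pi^N\in\mc F\}$. Then
$N^{-d}H(\bb Q_N|\bb P_N)\to q$. Proposition \ref{comp} provides a limit
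$\pi$, which belongs to $\mc F$ almost surely. The martingales $M^G$ have
mean one, so \eqref{ent} gives
\[
E_{\bb Q_N}\Big[\max_{j\le k}\log M^{G_j}_T\Big]
\le H(\bb Q_N|\bb P_N)+\log k\,.
\]
Divide by $N^d$. By \eqref{mart} and Proposition \ref{comp},
$\bb E[\max_{j\le k}J_{G_j}(\pi)]\le q$. By monotone convergence and
\eqref{free}, $\bb E[I_T(\pi|\gamma)]\le q$. Thus
$\inf_{\mc F}I_T(\cdot|\gamma)\le q$, which is the upper bound.

\subsection{Lower bound}

Let $\mc O$ be open, and let $\lambda_t\,du$ be a path in $\mc O$ of
finite cost $q$. By Lemma \ref{riesz}, $\lambda$ is a weak solution with
current $\sqrt{\sigma(\lambda)}\,g$, where $\frac12\iint|g|^2\le q$.

Truncate $g_i(t,\cdot)$ at $\pm N^{1/4}$, and let $g^N_{i,B}(t)$ be the
mean of the result over $\hat B$. Let $g^N$ be the corresponding step
function, equal to $0$ on the strip. Then $\iint|g^N|^2\le\iint|g|^2$ and
$g^N\to g$ in $L^2$. For $x\in B$ with $x+e_i\in\Omega_N$, define
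\[
E_{x,i}(t,\eta)=\frac{g^N_{i,B}(t)}{\sqrt{[m_i]_B(\eta)+1/N}}\,,\qquad
\theta_{x,i}=\frac{\eta(x)-\eta(x+e_i)}N\,E_{x,i}\,.
\]
Note that $|\theta_{x,i}|\le N^{-1/4}$. Let $\bb Q_N$ be the law of the
Markov chain started at $\eta^N$ in which each exchange rate $N^2r_{x,i}$
is multiplied by $1+\theta_{x,i}$. The flip rates are unchanged.

\smallskip\noindent\emph{The entropy.} Girsanov's formula for jump
processes \cite[Appendix 1]{KL} gives
\[
H(\bb Q_N|\bb P_N)=E_{\bb Q_N}\int_0^T\sum_{x,i}N^2r_{x,i}
\big\{(1+\theta_{x,i})\log(1+\theta_{x,i})-\theta_{x,i}\big\}\,dt\,.
\]
For $|\theta|<1$ we have
$(1+\theta)\log(1+\theta)-\theta\le\frac12\theta^2(1+|\theta|)$.
Moreover, for every configuration,
\[
\sum_{x\in B}N^2r_{x,i}\,\theta_{x,i}^2=\sum_{x\in B}m_{x,i}E_{x,i}^2
=|B|\,(g^N_{i,B})^2\,\frac{[m_i]_B}{[m_i]_B+1/N}\le|B|\,(g^N_{i,B})^2\,.
\]
Therefore
\begin{equation}
\label{cost}
H(\bb Q_N|\bb P_N)\le(1+N^{-1/4})\,q\,N^d\,.
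\end{equation}

\smallskip\noindent\emph{The limit.} By \eqref{cost}, Proposition
\ref{comp} applies to any subsequence. Let $\rho_t\,du$ be a resulting
limit, and fix $G\in\mc C^{1,2}_0$. The change of rates adds to
$\la\pi^N_t,G_t\ra$ a drift with time integral
\[
A^N_G=\int_0^TN^{-d}\sum_{x,i}m_{x,i}\,E_{x,i}\,
N\big\{G_t((x+e_i)/N)-G_t(x/N)\big\}\,dt\,.
\]
Under $\bb Q_N$, the difference $\ell^N_G-A^N_G$ is the final value of a
mean zero martingale. Its jumps have size $O(N^{-d-1})$ and total rate
$O(N^{d+2})$, so its variance is $O(N^{-d})$. The discrete gradient above
differs from $\partial_iG_t$ by $O(n/N)$ on the set $\hat B$ containing
$x/N$. Hence
\[
A^N_G=\sum_i\iint\frac{[m_i]}{\sqrt{[m_i]+1/N}}\;g^N_i\,\partial_iG+O(n/N)\,.
\]
The fraction differs from $\sqrt{[m_i]}$ by at most $N^{-1/2}$. Since
$|\sqrt x-\sqrt y|^2\le|x-y|$, it converges to $\sqrt{\sigma(\rho)}$ in
mean square by Proposition \ref{comp}. We conclude that, almost surely,
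\[
\ell_G(\rho|\gamma)=\iint\sqrt{\sigma(\rho)}\,g\cdot\nabla G\,.
\]
This holds simultaneously for all $G_j$, and hence for all $G$. Thus
$\rho$ and $\lambda$ solve \eqref{skel} with the same $g$ and the same
data. By Proposition \ref{uniq} below, $\rho=\lambda$.

The subsequence was arbitrary, so $\bb Q_N[\pi^N\in\mc O]\to1$. By
\eqref{ent} and \eqref{cost},
\[
\liminf_{N\to\infty}N^{-d}\log\bb P_N[\pi^N\in\mc O]
\ge-\limsup_{N\to\infty}\frac{H(\bb Q_N|\bb P_N)+\log2}
{N^d\,\bb Q_N[\pi^N\in\mc O]}\ge-q\,.
\]
Optimizing over $\lambda$ gives the lower bound.

\section{Uniqueness of weak solutions}
\label{sec6}

The following statement completes the proof of Theorem \ref{mt}.

\begin{proposition}
\label{uniq}
Let $g\in L^2(\Omega_T;\bb R^d)$. Let $\rho$ and $\lambda$ be weak
solutions, with the same data, and with currents
$\sqrt{\sigma(\rho)}\,g$ and $\sqrt{\sigma(\lambda)}\,g$ respectively.
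Then $\rho_t=\lambda_t$ for all $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{energy}, $\zeta=\rho-\lambda$ and
$\varphi(\rho)-\varphi(\lambda)$ belong to $L^2([0,T],H^1_0(\Omega))$. By
\eqref{coef}, $\la\zeta_t,U_k\ra=\int_0^t\la F_s,\nabla U_k\ra ds$, where
\[
F=-\varphi'(\rho)\nabla\zeta-2a\,\zeta\,\nabla\lambda
+\big\{\sqrt{\sigma(\rho)}-\sqrt{\sigma(\lambda)}\big\}\,g
\;\in\;L^2(\Omega_T;\bb R^d)\,.
\]
Since $|\zeta|\le1$ and $\sqrt\sigma$ is H\"older continuous of exponent
$1/2$,
\begin{equation}
\label{key}
F\cdot\nabla\zeta\le-c_0|\nabla\zeta|^2
+C|\zeta|^{1/2}(|\nabla\lambda|+|g|)\,|\nabla\zeta|
\le C|\zeta|\,(|\nabla\lambda|^2+|g|^2)\,.
\end{equation}

For $\delta>0$, let $R_\delta(x)=(|x|+\delta)\log(1+|x|/\delta)-|x|$.
Then $R_\delta(0)=R_\delta'(0)=0$ and $R''_\delta(x)=1/(|x|+\delta)$. Let
$\Pi_l$ be the projection on the span of $U_1,\dots,U_l$, which is
orthogonal both in $L^2$ and in $H^1_0$. The chain rule in finite
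dimension gives
\[
\int_\Omega R_\delta(\Pi_l\zeta_t)\,du
=\int_0^t\big\la F_s,\nabla\Pi_lR_\delta'(\Pi_l\zeta_s)\big\ra\,ds\,.
\]
As $R''_\delta$ is bounded and continuous,
$\Pi_lR'_\delta(\Pi_l\zeta)\to R'_\delta(\zeta)$ in $L^2([0,T],H^1_0)$.
Letting $l\to\infty$ and using \eqref{key},
\[
\int_\Omega R_\delta(\zeta_t)\,du
=\int_0^t\!\!\int_\Omega\frac{F\cdot\nabla\zeta}{|\zeta|+\delta}\,du\,ds
\le C\iint(|\nabla\lambda|^2+|g|^2)\,.
\]
The bound does not depend on $\delta$, whereas
$0\le R_\delta(x)\to\infty$ as $\delta\downarrow0$ for every $x\ne0$. By
Fatou's lemma, $\zeta_t=0$ almost everywhere.
\end{proof}

\section{Hydrostatics and Fick's law}
\label{sec7}

\begin{proof}[Proof of Theorem \ref{stat}]
Let $\bb Q_N=\bb P_N$ be the law of the stationary process, and let
$\rho_t\,du$ be a limit given by Proposition \ref{comp}. All the $\rho_t$
have the same law. As in Section \ref{sec5}, $\ell^N_G$ has mean zero and
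variance $O(N^{-d})$. So $\rho$ is almost surely a weak solution with
current $0$ and initial datum $\rho_0$. The constant path $\bar\rho$ is
also a weak solution with current $0$. By \eqref{coef}, the bounded
quantity $Y_t=\sum_k\alpha_k^{-1}\la\rho_t-\bar\rho,U_k\ra^2$ satisfies
\[
Y_0-Y_T=2\iint\{\varphi(\rho)-\varphi(\bar\rho)\}(\rho-\bar\rho)
\ge2c_0\iint(\rho-\bar\rho)^2\,.
\]
The left side has mean zero. Hence $\rho_0=\bar\rho$ almost surely, which
proves the first claim.

By stationarity, $j_N=E^{\mu^N_{\rm ss}}\sum_yW_{(k,y)}$ is the same for
all $-N+1\le k\le N-2$. Summing over $k$ and using \eqref{grad},
\[
(2N-2)\,j_N=E^{\mu^N_{\rm ss}}\sum_y
\big\{h_{(-N+1,y),1}-h_{(N-1,y),1}\big\}\,.
\]
For $x\in\Gamma_N$, \eqref{grad} also gives
\[
h_{x,1}=\varphi(b_x)+\{\eta(x)-b_x\}\{1+a\eta(x')+ab_x\}\,.
\]
By Lemma \ref{bdry}, the last term contributes $O(N^{d-3/2})$ to the sum.
Dividing by $N^{d-1}$ proves the second claim.
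\end{proof}

\end{document}
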